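\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Scaling functions for magnetotransport in weak random magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conductivity of the square lattice with independent random fluxes and an additional uniform flux is obtained analytically in two weak-field limits. When the uniform flux is of the order of the variance of the random flux, the Boltzmann equation with the full Born collision integral is solved exactly. This gives $\sigma_{xx}$ and $\sigma_{xy}$ at every filling away from the band center, with or without a random potential. When the uniform flux is of the order of the root-mean-square flux, the guiding-center Kubo conductivity, with a broadening proportional to the cyclotron energy, is derived directly from the Hamiltonian. Its non-oscillating part is proved to converge to an explicit function of the ratio $\xi$ of the two fluxes, independent of the strength of the disorder. When the broadening is then removed, this function crosses over from $\xi^{-2}$ to $\xi^{-1}$ and has no plateau.
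\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional electrons in a random magnetic field (RMF) serve as a model for the half-filled Landau level,\cite{HLR} and have been realized by placing small magnets above a heterostructure.\cite{Ando} For a parabolic band and zero mean field, Aronov, Mirlin and W\"olfle\cite{AMW} obtained the Born transport time and mapped the problem onto the unitary $\sigma$ model. For a weak RMF, localization is therefore expected only at very large distances.

The effect of an additional uniform field is best understood for a smooth RMF, where classical memory effects give a positive magnetoresistance.\cite{EMPW,MWEPW} For an uncorrelated RMF, quasiclassical path integrals show that the quantum oscillations are damped by the random flux through a cyclotron orbit.\cite{AAMW,MAW} For potential disorder, Landau quantization is known to produce a non-oscillating magnetoresistance as well.\cite{VA,DMPZ} On the square lattice the cyclotron orbits are elliptic functions, and Maharaj {\it et al.}\cite{Maharaj} used them to obtain the conductivity for a constant relaxation time.

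Kawarabayashi and Ohtsuki\cite{KO} simulated wave packets on the square lattice with uncorrelated fluxes. They found that a uniform field strongly suppresses the conductivity. When the uniform flux reaches the root-mean-square (rms) random flux, the conductivity appeared to saturate at a value of order $e^2/h$ that hardly depends on the disorder. These findings rest on a few disorder strengths at one energy. To our knowledge, neither the line shape nor the disorder-independent value has been derived for this model.

In the present paper we obtain both for weak fields. First, we show that the Born scattering probability depends only on the difference of the times at which the cyclotron orbit passes the two momenta. The collision operator thus commutes with the Lorentz term, although the Fermi curve is not a circle, and the Boltzmann equation can be solved exactly. Next, we treat uniform fluxes comparable to the rms flux, where interference between successive revolutions invalidates that equation. We prove a limit theorem for the Kubo formula in this regime. The idea of weighting an orbit by the random flux it encloses comes from Ref.~\onlinecite{AAMW}. Here it is derived with control of the errors and applied to pairs of intersecting orbits.

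The two results have different status. The first takes the Boltzmann equation as its starting point. The second is derived from the Hamiltonian, but the weak-field limit is taken before the observation time, counted in cyclotron periods, is sent to infinity. Neither describes localization.

\section{Model and Method}

We set $\hbar$, the lattice constant and the hopping amplitude to one, and measure conductivities in units of $e^2/h$. The Hamiltonian of Ref.~\onlinecite{KO} is equivalent to
\begin{equation}
H=-(U_x+U_y+U_x^\dagger+U_y^\dagger)+\sum_r V_r|r\rangle\langle r|,\qquad U_xU_y=e^{iB}U_yU_x .
\end{equation}
Here $(U_j\psi)(r)=e^{i\theta_j(r)}\psi(r+e_j)$, and we also write $U_j=e^{ik_j}$. The $V_r$ are independent and uniform in $[-W/2,W/2]$. The operator $B$ multiplies by the flux through the plaquette with lower left corner $p$,
\begin{equation}
B_p=b+\lambda\omega_p,\qquad b=2\pi\phi_{\rm uni}/\phi_0,\qquad \lambda=2\pi h_{\rm rf}/\sqrt{12}.
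\end{equation}
The $\omega_p$ are independent and uniform in $[-\sqrt3,\sqrt3]$, so that $h_{\rm rf}$ is the width of the flux distribution in units of the flux quantum $\phi_0$. The disorder average is denoted by $\mathbb E$. The ratio of the uniform flux to the rms flux is $\xi=b/\lambda$.

The band is $\varepsilon(k)=-2\cos k_x-2\cos k_y$, with velocity $v=\nabla\varepsilon$. By particle-hole symmetry we may take $-4<E<0$. We parametrize the Fermi curve by $dk/du=(-v_y,v_x)$, so that the cyclotron motion is $\dot u=b$. Put $\mu=|E|/4$, $m=1-\mu^2$ and $k_\pm=(k_y\pm k_x)/2$. The Fermi curve is $\cos k_+\cos k_-=\mu$, and differentiation verifies that
\begin{equation}
\sin k_-=\sqrt m\,\mathsf s,\quad \cos k_-=\mathsf d,\quad
\sin k_+=\sqrt m\,\mathsf c/\mathsf d,\quad \cos k_+=\mu/\mathsf d. \label{orbit}
\end{equation}
Here $\mathsf s,\mathsf c,\mathsf d$ are the Jacobi functions sn, cn, dn of argument $2u$ and parameter $m$. Let $K$, $K'$ and $\mathcal E$ be the usual complete elliptic integrals, $\mathcal E$ being of the second kind, and define
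\begin{equation}
T=2K,\qquad \Omega=\pi/K,\qquad \zeta=\pi K'/2K .
\end{equation}
The period in $u$ is $T$, the cyclotron frequency is $\Omega b$, and the density of states is $T/4\pi^2$. The area $A$ of the Fermi sea obeys $dA/dE=T$.

To first order in the random phases, the amplitude for scattering between $k$ and $k'$ is $2\sum_j\theta_j(q)\sin\bar k_j$. Here $q=k-k'$, $\bar k=(k+k')/2$, and Fourier transforms refer to bond midpoints. The corresponding flux has modulus $2|\theta_y\sin(q_x/2)-\theta_x\sin(q_y/2)|$. Energy conservation reads
\begin{equation}
\sin\bar k_x\sin(q_x/2)+\sin\bar k_y\sin(q_y/2)=0 . \label{shell}
\end{equation}
The amplitude is thus proportional to the flux, and its mean square is $\lambda^2M$ with
\begin{equation}
M=\frac{\sin^2\bar k_x+\sin^2\bar k_y}{\sin^2(q_x/2)+\sin^2(q_y/2)} . \label{M}
\end{equation}
When $b$, $\lambda^2$ and $W^2$ are small and of the same order, we use the Boltzmann equation with golden-rule rates,
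\begin{equation}
\partial_tf+b\,\partial_uf=\frac1{2\pi}\oint du'\Big(\lambda^2M+\frac{W^2}{12}\Big)[f(u')-f(u)]. \label{BE}
\end{equation}
The integral is a principal value at $u'=u$.

When $b$ is of the order of $\lambda$, we put $W=0$ and use the guiding-center form of the Kubo formula.\cite{KMH} Fix a closed interval $I\subset(-4,0)$. Choose a smooth, real, periodic function $\kappa(k)=\sum_n\kappa_ne^{ink}$ that equals $k$ on a neighborhood of the range of $k_y$ on the Fermi curves with $E\in I$. Define
\begin{equation}
X=x-\kappa(k_y)/b,\qquad
\sigma_c(E,\eta)=2\pi^2\,\mathcal T(\dot X\Delta\dot X\Delta),\qquad
\Delta=\frac{G-G^\dagger}{2\pi i}=\frac\eta\pi GG^\dagger . \label{kubo}
\end{equation}
Here $\dot X=i[H,X]$, $G=(H-E-i\eta)^{-1}$, and $\mathcal T(O)=\mathbb E\langle0|O|0\rangle$ is the trace per site. Since $X-x$ is bounded, $X$ and $x$ have the same long-time diffusion coefficient. The quantity $\sigma_c$ measures the diffusion over a time $1/2\eta$, with the cyclotron rotation removed. We take $\eta=\nu b$ with $\nu$ fixed.

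Our main tool for Eq.~(\ref{kubo}) is a set of weighted bounds of the Agmon--H\"ormander type.\cite{AH} Let $L=\ln(1/b)$ and $w_p(r)=(1+|r-p|)^{-1/2}$. The letter $C$ denotes constants independent of $b$. For $E\in I$ and {\it every} configuration with $|B_p|\le Cb$,
\begin{equation}
\|w_pGw_{p'}\|\le CL,\qquad \|Gw_p\|^2\le CL/b,\qquad |\Delta(r,r')|\le C, \label{LAP}
\end{equation}
and the same holds with $G^\dagger$ in place of $G$.

To prove this, associate with a smooth periodic function $a(k)=\sum_na_ne^{in\cdot k}$ the operator $\hat a=\sum_na_nU_x^{n_x}U_y^{n_y}$. Reordering the shifts gives $\hat a\hat a'=\widehat{aa'}+O(b)$ in norm. The matrix elements of $\hat a$ decay rapidly, so $\hat a$ is bounded in the weighted norms used below. If $a$ vanishes near the Fermi curve, then $a/(\varepsilon-E)$ is smooth, and $\|G\|\le1/\nu b$ gives
\begin{equation}
\|\hat aG\|\le C . \label{ell}
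\end{equation}

By a partition of unity it remains to treat $a$ supported in a small patch in which $v_x\neq0$ and the Fermi curve is a graph $k_x=g(k_y)$, or the same with $x$ and $y$ exchanged. Extend $g$ to a smooth real periodic function. Then $a'=a\,(e^{ik_x}-e^{ig})/(\varepsilon-E)$ is smooth. For $\psi=Gf$ and $\psi_a=\hat a\psi$ we have
\begin{equation}
(U_x-e^{ig(k_y)})\psi_a=\hat a'f+O(b)\psi . \label{column}
\end{equation}
Let $N_x$ be the squared norm of $\psi_a$ on the column $x$. Since $e^{ig(k_y)}$ is unitary on each column, $N_{x+1}-N_x$ is the real part of the scalar product, on that column, of Eq.~(\ref{column}) with $(U_x+e^{ig})\psi_a$. We sum over columns and use $\eta\|\psi\|^2\le|\langle f|\psi\rangle|$. For $w=w_{p'}$ or $w=w_{p'}^2$ this yields
\begin{equation}
\sup_xN_x+b\|\psi\|^2\le C\|w\psi\|\,\|w^{-1}f\| .
\end{equation}
Treating $|x-p_x|\le1/b$ and $|x-p_x|>1/b$ separately, and adding the patches, we get
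\begin{equation}
\|w_p\psi\|^2\le CL\|w_{p'}\psi\|\,\|w_{p'}^{-1}f\|+C\|f\|^2 .
\end{equation}
The choice $p=p'$, followed by general $p$, proves the first bound in Eq.~(\ref{LAP}). The second follows from $G^\dagger G=\pi\Delta/\eta$. With the weight $w_p^2$ the sum over columns converges and $L$ is absent. Hence $|G(p,p)|\le C$, and the third bound follows from $\Delta\ge0$.

\section{Analytical Result}

We begin with the Boltzmann equation. The numerator and the denominator of Eq.~(\ref{M}) are $1-\cos(k_+\pm k_+')\cos(k_-\pm k_-')$. By Eq.~(\ref{orbit}) they equal $m(Z\pm Y)/\mathsf{dd}'$, where
\begin{equation}
Z=\mathsf{dd}'-m\,\mathsf{ss}'\mathsf{cc}',\qquad Y=\mathsf{cc}'\mathsf{dd}'+\mu^2\mathsf{ss}' .
\end{equation}
The identity $\mathsf d^2\mathsf d'^2-m\mathsf c^2\mathsf c'^2=\mu^2(1-m\mathsf s^2\mathsf s'^2)$ shows that $Y/Z=(\mathsf{cc}'+\mathsf{ss}'\mathsf{dd}')/(1-m\mathsf s^2\mathsf s'^2)$. This is the addition formula for ${\rm cn}(2u-2u')$. We therefore find
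\begin{equation}
M=M(u-u')=\frac{1+{\rm cn}\,2(u-u')}{1-{\rm cn}\,2(u-u')} . \label{kernel}
\end{equation}
Both sides of Eq.~(\ref{BE}) are thus diagonal in the harmonics $e^{in\Omega u}$. The relaxation rates for $n\ne0$ are
\begin{equation}
\gamma_n=\lambda^2\Gamma_n+\frac{W^2}{12\Omega},\qquad
\Gamma_n=\frac1{2\pi}\oint M(u)(1-\cos n\Omega u)\,du .
\end{equation}

The function $M$ has periods $2K$ and $K+iK'$, and one pole per cell, where $M=u^{-2}+O(1)$. Let $J_n^\pm$ be the integral of $Me^{in\Omega u}$ over a real period, passing above ($+$) or below ($-$) the pole. The residue gives $J_n^--J_n^+=-2\pi n\Omega$. A shift by $K+iK'$ gives $J_n^+=(-1)^ne^{-2n\zeta}J_n^-$.

For $n=0$ we write $M=2/\mathsf s^2-1+2\mathsf c/\mathsf s^2$. The last term is the derivative of a periodic function, and a shift of $u$ by $iK'/2$ turns $1/\mathsf s^2$ into $m\mathsf s^2$. Hence $J_0=2K-4\mathcal E$. Since $2\pi\Gamma_n=J_0-(J_n^++J_n^-)/2$, we obtain for odd $n$
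\begin{equation}
\Gamma_n=\frac{n\Omega}2\tanh n\zeta+\frac{K-2\mathcal E}\pi . \label{rates}
\end{equation}
For even $n$, $\tanh$ is replaced by $\coth$. At the band edge $\Gamma_n\to|n|-1/2$, as for a parabolic band.

Equation (\ref{orbit}) and the Fourier series of cn give the velocity,\cite{Maharaj}
\begin{equation}
e^{-i\pi/4}(v_x+iv_y)=\sqrt{8m}\,[{\rm cn}\,2u+i\,{\rm cn}(2u-K)]
=\sqrt8\,\Omega\,{\sum_n}'\frac{e^{in\Omega u}}{\cosh n\zeta}, \label{vel}
\end{equation}
where the prime restricts the sum to $n=1,-3,5,-7,\dots$. Half the time integral of its autocorrelation function is the diffusion coefficient $D_{xx}+iD_{yx}$. The Einstein relation reads $\sigma=D/\Omega$, and we arrive at
\begin{equation}
\sigma_{xx}+i\sigma_{yx}=4\Omega\,{\sum_n}'\frac{{\rm sech}^2n\zeta}{\lambda^2\Gamma_n+W^2/(12\Omega)-in\Omega b} . \label{main1}
\end{equation}

At $E=-0.5$, the energy used in Ref.~\onlinecite{KO}, we have $\Omega=0.9039$ and $\zeta=0.7128$. For $|n|=1,3,5$ the rates are $\Gamma_n=0.7316$, $1.774$, $2.711$, and the weights are ${\rm sech}^2n\zeta=0.6250$, $0.0541$, $0.0032$. For $b=W=0$ this gives $\sigma_{xx}=0.974/h_{\rm rf}^2$.

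Table~\ref{tab} compares Eq.~(\ref{main1}) with the published data, with no adjustable parameter. The difference is below 5\% at zero field and below 10\% up to $\phi_{\rm uni}/\phi_0=0.04$, where the conductivity has fallen by a factor of six. It grows for $\xi\gtrsim1$, which is outside the range of Eq.~(\ref{BE}).

\begin{table}
\caption{Values of $4D_{xx}$ at $E=-0.5$ and $W=0$ from the series (\ref{main1}), and the simulation data quoted from Ref.~\onlinecite{KO}.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{cccc}
$h_{\rm rf}$ & $\phi_{\rm uni}/\phi_0$ & Eq.~(\ref{main1}) & Ref.~\onlinecite{KO}\\ \hline
0.4 & 0 & 22.0 & 21.30\\
0.3 & 0 & 39.1 & 37.40\\
0.25 & 0 & 56.3 & 54.44\\
0.2 & 0 & 88.0 & 85.22\\
0.2 & 0.002 & 86.8 & 83.25\\
0.2 & 0.005 & 80.8 & 76.37\\
0.2 & 0.01 & 65.0 & 59.54\\
0.2 & 0.02 & 36.5 & 34.61\\
0.2 & 0.04 & 13.2 & 14.65\\
0.2 & 0.06 & 6.4 & 8.69\\
0.2 & 0.08 & 3.7 & 6.69\\
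0.2 & 0.1 & 2.4 & 5.31
\end{tabular}
\end{ruledtabular}
\end{table}

Next, we turn to fixed $\xi$. Let $q=k(u)-k(u')$, and let $S(u,u')$ be the area of the part of the Fermi sea that is not covered by its translate by $q$ in the plane.

\medskip
\noindent{\bf Theorem.} {\it Fix $\xi>0$ and $\nu>0$, and let $W=0$ and $\lambda=b/\xi$. Then
\begin{equation}
\lim_{b\to0}\int_IdE\,\Big|\sigma_c(E,\nu b)-\sum_{l=-\infty}^\infty\sigma_l\,e^{il(A/b-\pi)}\Big|=0, \label{thm}
\end{equation}
where, with $j$ and $j'$ running over the integers,}
\begin{equation}
\sigma_l=\frac1{16\pi^2\xi^2}\oint\!\!\oint du\,du'\,M(u-u')\,|q|^2
\sum_{j+j'=l}\exp\Big[-\nu T(|j|+|j'|)-\frac{l^2(A-S)+(j^2+j'^2)S}{2\xi^2}\Big]. \label{sl}
\end{equation}

The terms with $l\ne0$ are the Shubnikov--de Haas oscillations. Since $dA/dE>0$, they vanish on averaging over any fixed energy window. As $\nu\to0$, the remaining term increases to
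\begin{equation}
\bar\sigma(\xi)=\frac1{16\pi^2\xi^2}\oint\!\!\oint du\,du'\,M(u-u')\,|q|^2\,\Theta(S/\xi^2),\qquad
\Theta(z)=\sum_{j=-\infty}^\infty e^{-zj^2}. \label{main2}
\end{equation}

The proof has five steps. The first two reduce $\sigma_c$ to Green functions near one plaquette, and the other three evaluate these.

{\it Step 1: Velocity of the guiding center.} We have $[U_x,U_y^n]=(1-e^{-iB^{(n)}})U_xU_y^n$, where $B^{(n)}_r=\sum_{j=0}^{n-1}B_{r+je_y}$. For $n<0$ the sum means $-\sum_{j=n}^{-1}$. Expanding the exponential gives
\begin{equation}
\dot X=v_x[1-\kappa'(k_y)]+O(b)-\frac1\xi\sum_p\omega_pF_p,\qquad
F_p=\sum_n\kappa_n\sum_{j=0}^{n-1}|p-je_y\rangle\langle p-je_y|U_xU_y^n+{\rm h.c.}
\end{equation}
The expression $\mathcal T(O^\dagger\Delta O\Delta)$ is the square of a seminorm of $O$, and it is at most $(\eta/\pi)\mathcal T(\Delta)\|OG\|^2$. For the first two terms of $\dot X$ this is $O(b)$, by Eqs.~(\ref{LAP}) and (\ref{ell}). By translation invariance,
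\begin{equation}
\sigma_c=\frac{2\pi^2}{\xi^2}\sum_p\mathbb E[\omega_0\omega_p\Psi_p]+o(1),\qquad
\Psi_p={\rm Tr}(F_0\Delta F_p\Delta), \label{sum}
\end{equation}
provided the sum is bounded, as Step 2 shows. Each term of $\Psi_p$ is a product of two Green functions joining sites near $0$ to sites near $p$. The estimates below grow at most polynomially with the range $n$ of such a term. Since $\kappa_n$ decays faster than any power, we suppress this dependence.

{\it Step 2: Different plaquettes decouple.} Integration by parts gives Stein's identity\cite{Stein} for the uniform distribution,
\begin{equation}
\mathbb E[\omega f(\omega)]=\tfrac12\mathbb E[(3-\omega^2)f'(\omega)] . \label{stein}
\end{equation}
For $p\ne0$ it implies $|\mathbb E[\omega_0\omega_p\Psi_p]|\le C\lambda^2\mathbb E|\partial_0\partial_p\Psi_p|$, where $\partial_p=\partial/\partial B_p$. As $\Psi_p$ is gauge invariant, we may vary $B_p$ by means of the Aharonov--Bohm potential centered on that plaquette. This potential is bounded by $Cw_p^2$. Thus $\partial_pH$ and $\partial_0\partial_pH$ have the form $w_pOw_p$ with $\|O\|\le C$, and derivatives of the phases in $F_0$ and $F_p$ give bounded factors.

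Now use $\partial G=-G(\partial H)G$ and Eq.~(\ref{LAP}). Every matrix element of $G$, $\partial_0G$, $\partial_pG$ and $\partial_0\partial_pG$ is $O(L^3)$. Moreover, in each term of $\partial_0\partial_p\Psi_p$ at least one of the two Green functions is not acted on by $\partial_p$. Its squared modulus, summed over $p$, is the squared norm of a row or column of $G$ or $\partial_0G$, and is $O(L^3/b)$.

The Combes--Thomas bound\cite{CT} $|G(r,r')|\le(C/\eta)e^{-\eta|r-r'|/C}$ restricts $p$ to $|p|\le R=L^2/b$, up to an error smaller than any power of $b$. By the Schwarz inequality, the terms with $p\ne0$ add up to at most
\begin{equation}
\lambda^2Rb^{-1/2}L^C=O(b^{1/2}L^{C+2}).
\end{equation}
In the term $p=0$, setting $\omega_0=0$ inside $\Psi_0$ changes $\Psi_0$ by $O(bL^C)$, so $\omega_0^2$ may be replaced by its mean. The sum in Eq.~(\ref{sum}) is therefore $\mathbb E\Psi_0+o(1)$, and $|\Psi_0|\le C$ by Eq.~(\ref{LAP}).

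{\it Step 3: The field may be smoothed in $\mathbb E\Psi_0$.} The Combes--Thomas bound allows us to set $\omega_p=0$ for $|p|>R$. We now spread each remaining flux $\lambda\omega_p$ over a smooth, nonnegative, radial profile of radius $\ell=b^{-1+\beta}$, where $\beta>0$ is small and fixed. We interpolate linearly, with a parameter $z\in[0,1]$, between the original and the smoothed field. All plaquette fluxes stay $O(b)$, so Eq.~(\ref{LAP}) holds throughout.

Let $D_p$ be the derivative in the direction of a smoothed unit flux minus a point unit flux at $p$. This difference has a vector potential bounded by $C\tilde w_p^2$, where $\tilde w_p$ is $w_p$ cut off at $|r-p|=2\ell$. Equation (\ref{stein}) gives
\begin{equation}
\Big|\frac d{dz}\mathbb E\Psi_0\Big|=\lambda\Big|\sum_p\mathbb E[\omega_pD_p\Psi_0]\Big|
\le C\lambda^2\sum_{|p|\le R}\mathbb E|(\partial_p+zD_p)D_p\Psi_0| . \label{interp}
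\end{equation}
The terms in which $D_p$ acts on $F_0$ contribute $O(\lambda^2\ell L^C)$. In every other term, a single Green function joins $D_pH$, or its derivative, to a site $r$ near the origin. Such a term is at most $L^C\|\tilde w_pG|r\rangle\|$, or the same with $G^\dagger$. Since $\sum_p\tilde w_p^2\le C\ell$, the squares of these norms sum to $O(\ell L/b)$. The right side of Eq.~(\ref{interp}) is thus at most $\lambda^2R(\ell/b)^{1/2}L^C$. This tends to zero as $b^{\beta/2}$ times a power of $L$.

{\it Step 4: The local spectral function.} Put $\varrho=br$ and $s=bt$. We write the smoothed vector potential as $\frac12e_z\times\varrho+b\alpha(\varrho)$, where $b\alpha$ is the sum of the azimuthal potentials of the smoothed fluxes. A derivative of $\alpha$ of order $n$ is a linear combination of the $\omega_p$ with variance $O(Lb^{-2\beta n})$. Hoeffding's inequality, applied on a polynomially fine grid, gives
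\begin{equation}
|\partial^n\alpha|\le b^{-\beta(n+1)} \label{good}
\end{equation}
for $|\varrho|\le b^{-2}$ and $n$ up to any fixed order, except with probability $o(1)$. For larger $\varrho$ the bound holds deterministically. Since $\Psi_0$ is bounded, we may assume Eq.~(\ref{good}).

We can now use the Weyl calculus with Planck constant $b$.\cite{Zworski} Symbols whose $n$th derivatives are $O(b^{-2\beta n})$ define bounded operators. Products of these operators correspond to products of the symbols, and commutators divided by $ib$ to Poisson brackets, up to $O(b^{1-C\beta})$. We write $\simeq$ for equality to this accuracy. For bounded $s$, the evolution under the Hamiltonian $H_b$ with uniform flux transports symbols along the classical orbits (Egorov's theorem).

The operator $(H-H_b)/b$ has symbol $\simeq\alpha\cdot v$. Hence $e^{iH_bt}e^{-iHt}$ has symbol $\simeq e^{-i\varphi_s}$, where $\varphi_s=\int\alpha\cdot d\varrho$ is taken along the unperturbed orbit for a time $s$. Indeed, the operator with this symbol solves the interaction-picture equation in $s$ up to $O(b^{1-C\beta})$.

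Let $0\le\chi\le1$ be smooth, supported in $(-4,0)$ and equal to one near $I$, so that $\Delta=\chi(H)\Delta+O(b)$. A symbol acting on a site near the origin may be evaluated at $\varrho=0$. After a magnetic translation we find, for fixed $r$ and $r'$,
\begin{equation}
\langle r|e^{-iHt}\chi(H)|r'\rangle\simeq\langle0|e^{-iH_bt}a_s(P)|0\rangle,\qquad
a_s(k)=\chi(\varepsilon(k))\,e^{ik\cdot(r-r')-i\varphi_s(k)}. \label{amp}
\end{equation}
Here $P$ is the canonical momentum, and the orbit starts at the origin with momentum $k$.

The right side of Eq.~(\ref{amp}) equals $(b/2\pi){\rm Tr}(e^{-it\varepsilon^{\rm W}}a_s^{\rm W})$. The superscript denotes Weyl quantization in one dimension with conjugate variables $k_x,k_y$, and $a_s$ is restricted to one Brillouin zone.\cite{HS} To check this, expand the evolution operator in the operators $e^{in\cdot k}$, which multiply in the same way in both representations. For each of them both sides equal $\int a_se^{in\cdot k}d^2k/4\pi^2$.

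The support of $a_s$ lies inside a single well of $\varepsilon$, and for bounded $s$ the other wells may be removed by Egorov's theorem. The levels of a single well obey the Bohr--Sommerfeld rule\cite{HR} $A(E_N)=2\pi b(N+\frac12)+O(b^2)$. The diagonal elements of $a_s^{\rm W}$ are $\simeq T^{-1}\oint a_s\,du$, because $a_s$ minus its orbit average is a Poisson bracket with $\varepsilon$. Poisson summation over $N$ turns Eq.~(\ref{amp}) into
\begin{equation}
\frac1{4\pi^2}\sum_j\int dE'\,e^{ij[A(E')/b-\pi]-iE't}\oint_{E'}a_{bt}\,du+O(b^{1-C\beta}). \label{poisson}
\end{equation}

To obtain $\Delta(r,r')$ we integrate against $e^{iEt-\eta|t|}dt/2\pi$, with a smooth cutoff at $|s|\sim s_0$. By Plancherel's theorem the remainder in Eq.~(\ref{poisson}) contributes $O(b^{1/2-C\beta})$ in the norm of $L^2(dE)$. The discarded times contribute $O(e^{-\nu s_0/2})$ in the same norm. This follows from Plancherel's theorem and the last bound of Eq.~(\ref{LAP}), applied with $\eta/2$ on an interval around the support of $\chi$.

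For $j\ne0$, the phase $[jA(E')+(E-E')s]/b$ is stationary only at $E'=E$, $s=jT$. There the Hessian of the bracket has determinant $-1$ and signature zero. For $j=0$, the $E'$ integral confines $s$ to a vanishing neighborhood of zero. For $|j|\gg s_0$, each integration by parts in $E'$ gains a factor $b^{1-C\beta}/|j|$. Letting $b\to0$ and then $s_0\to\infty$, we obtain
\begin{equation}
\Delta(r,r')=\oint\frac{du}{4\pi^2}\,e^{ik(u)\cdot(r-r')}\mathcal N(u)+o(1),\qquad
\mathcal N(u)=\sum_je^{ij[A/b-\pi-\Phi(u)]-\nu T|j|}, \label{local}
\end{equation}
in $L^2(I)$. Here $\Phi(u)$ is the smoothed random flux through the orbit that leaves the origin with momentum $k(u)$.

{\it Step 5: The average.} Near the origin the bond phases tend to zero, so $F_0$ tends to its zero-field form. Summing the geometric series in its definition gives, on the Fermi curve,
\begin{equation}
\langle k'|F_0|k\rangle=q_y\frac{e^{ik_x}-e^{-ik_x'}}{1-e^{-iq_y}},\qquad
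|\langle k'|F_0|k\rangle|^2=q_y^2\frac{\sin^2\bar k_x}{\sin^2(q_y/2)}=q_y^2M,
\end{equation}
where the last equality uses Eq.~(\ref{shell}). Since $\Psi_0$ is bilinear in $\Delta$, Eq.~(\ref{local}) implies
\begin{equation}
\sigma_c=\frac1{8\pi^2\xi^2}\oint\!\!\oint du\,du'\,Mq_y^2\;\mathbb E[\mathcal N(u)\mathcal N(u')]+o(1) \label{pair}
\end{equation}
in $L^1(I)$.

Each orbit is the Fermi curve rotated by a right angle and enlarged by $1/b$. The two orbits therefore enclose a common area $(A-S)/b^2$, and each encloses a further area $S/b^2$. The smoothing affects only $O(\ell/b)=o(b^{-2})$ plaquettes near their boundaries. By the central limit theorem, $j\Phi(u)+j'\Phi(u')$ becomes Gaussian with variance
\begin{equation}
[(j+j')^2(A-S)+(j^2+j'^2)S]/\xi^2 .
\end{equation}
The factors $e^{-\nu T|j|}$ allow the limit to be taken term by term. Finally, the fourfold symmetry replaces $q_y^2$ by $|q|^2/2$. This proves Eqs.~(\ref{thm}) and (\ref{sl}).

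\section{Discussion}

Equations (\ref{main1}) and (\ref{main2}) involve two different field scales. The peak at zero field is dominated by the term $n=1$, and its half width is $b\approx\gamma_1/\Omega$. For $E=-0.5$ and $W=0$ this is $\phi_{\rm uni}/\phi_0\approx0.42h_{\rm rf}^2$. The width is thus set by the variance of the flux. Reference~\onlinecite{KO} associated it with the rms value $0.29h_{\rm rf}$, which is hard to distinguish from it for $0.2\le h_{\rm rf}\le0.4$.

A random potential lowers and broadens the peak. For $h_{\rm rf}=0.2$ and $W=0$, $1$, $2$, Eq.~(\ref{main1}) gives heights $24.3$, $12.6$, $5.2$ and half widths of about $0.017$, $0.033$, $0.08$. At $W=2$ the width exceeds the rms flux $0.058$, which accounts for the reported disappearance of the peak.

Equation (\ref{main1}) also yields the magnetoresistance, which the wave-packet method could not give. With $\sigma=\sigma_{xx}+i\sigma_{yx}$, the Schwarz inequality implies $|\sigma(b)|^2\le\sigma(0)\,{\rm Re}\,\sigma(b)$. Equality at $b\ne0$ would require $\gamma_n/n$ to be independent of $n$, which fails for $n=1$ and $n=-3$. Hence $\rho_{xx}(b)>\rho_{xx}(0)$. For $\Omega b\gg\gamma_1$ the ratio $\rho_{xx}(b)/\rho_{xx}(0)$ tends to
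\begin{equation}
\Big({\sum_n}'\frac{{\rm sech}^2n\zeta}{\gamma_n}\Big)
\Big({\sum_n}'\frac{\gamma_n\,{\rm sech}^2n\zeta}{n^2}\Big)
\Big({\sum_n}'\frac{{\rm sech}^2n\zeta}{n}\Big)^{-2}.
\end{equation}
This is $1.12$ at $E=-0.5$ and $W=0$.

On the second scale, $\bar\sigma$ depends on the two fluxes only through $\xi$. This is the precise form, in the weak-field limit, of the insensitivity found in Ref.~\onlinecite{KO}, and it holds for every $\xi$. Fluxes uniform in $[0,h_{\rm rf}\phi_0]$, which were also simulated there, have $\xi=\sqrt3$ for all $h_{\rm rf}$.

The shape of $\bar\sigma$ follows from that of $\Theta$. The function $\Theta(z)$ decreases, while $z\Theta(z)=\sqrt{\pi z}\,\Theta(\pi^2/z)$ increases. Therefore $\bar\sigma$ strictly decreases with $\xi$, and $\xi^2\bar\sigma$ strictly increases. From $\max(1,\sqrt{\pi/z})\le\Theta(z)\le1+\sqrt{\pi/z}$ we find
\begin{equation}
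\max\Big(\frac{Q_2}{\xi^2},\frac{Q_1}\xi\Big)\le\bar\sigma\le\frac{Q_2}{\xi^2}+\frac{Q_1}\xi,
\end{equation}
where
\begin{equation}
Q_2=\frac4\Omega{\sum_n}'\frac{\Gamma_n\,{\rm sech}^2n\zeta}{n^2},\qquad
Q_1=\frac1{16\pi^{3/2}}\oint\!\!\oint du\,du'\,\frac{M|q|^2}{\sqrt S}.
\end{equation}
The series for $Q_2$ follows by integrating Eq.~(\ref{vel}) to obtain $k(u)$. The term $Q_2/\xi^2$ is exactly the high-field tail of Eq.~(\ref{main1}), so the two independent calculations match. In particular, a disorder-independent conductivity at fixed $\xi$ does not by itself signal a departure from kinetic theory.

The Fermi sea is convex and centrally symmetric, so its width along the normal at $k$ is $2k\cdot v/|v|$. As $u'\to u$ we thus have $S\sim2(k\cdot v)|u-u'|$ and $M|q|^2\to v^2$. This shows that $Q_1$ is finite. Rescaling $u-u'$ by $\xi^2$ in the terms $j\ne0$, and using $\sum_{j\ne0}j^{-2}=\pi^2/3$, we also obtain
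\begin{equation}
\bar\sigma=\frac{Q_2}{\xi^2}+Q_0+o(1)\quad(\xi\to0),\qquad
Q_0=\frac1{48}\oint\frac{v^2\,du}{k\cdot v}.
\end{equation}
The leading correction to the kinetic tail is thus independent of both fields. At the band edge it equals $(\pi/24)\,e^2/h$.

At $E=-0.5$ we have $Q_2=2.07$. The lower bound on $\bar\sigma$ is then $1.92$ at $\xi=1.04$, where the data of Ref.~\onlinecite{KO} give $2.58$. At $\xi=\sqrt3$ it is $0.69$, against the reported $1.4$--$1.9$. We do not claim quantitative agreement in this regime. In those simulations the cyclotron energy is comparable to $|E|$, and the observation time exceeds $1/\gamma_1$. The theorem concerns an arbitrarily large but fixed number of cyclotron periods, which is short compared with $1/\gamma_1$ as $b\to0$. The strict dc limit, $\eta\to0$ at fixed $b$, involves slower memory effects and localization and is not determined here.

To summarize, we have solved the Boltzmann equation of the random flux model exactly and have derived the weak-field limit of its Kubo conductivity at fixed $\xi$. The first result gives the height and shape of the conductivity peak, the Hall conductivity and a positive magnetoresistance. The second establishes a disorder-independent conductivity of order $e^2/h$ at $\xi\sim1$. In this limit the apparent saturation is a crossover from $\xi^{-2}$ to $\xi^{-1}$.

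\end{document}
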